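\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\GL{{\rm GL}}\def\cE{{\cal E}}\def\cO{{\cal O}}\def\cP{{\cal P}}\def\cU{{\cal U}}
\def\fb{{\mathfrak b}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Consistent systems of difference equations\\ on tori and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study consistent pairs of linear difference systems $\sigma_1Y=B_1Y$, $\sigma_2Y=B_2Y$ in several variables and in arbitrary characteristic. When $\sigma_1,\sigma_2$ are the monomial maps given by commuting integer matrices $S,T$, we show that all such pairs can be made constant if and only if $\det(S^aT^b-I)\neq0$ for all $(a,b)\neq(0,0)$. Sufficiency is proved unless some joint eigenvalue of $S$ and $T$ is a pair of units generating a totally imaginary field. This exception cannot occur for expanding maps, for real spectra, or in at most five variables. The case of one variable and characteristic zero is the theorem of Sch\"afke and Singer on Mahler systems. We also reduce the consistent pairs attached to multiplication by two multiplicatively independent integers on an abelian variety. For complex elliptic curves this answers a question of de Shalit.
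\end{abstract}

\section{Introduction}

In \cite[Theorem 13]{SS}, Sch\"afke and Singer considered Mahler systems
\begin{equation}\label{one}
Y(x^p)=B_1(x)Y(x),\qquad Y(x^q)=B_2(x)Y(x)
\end{equation}
with $p,q$ multiplicatively independent and $B_j\in\GL_n(C(x))$, where $C$ is algebraically closed of characteristic zero. They proved that a consistent pair (\ref{one}) becomes constant after a gauge transformation over some field $C(x^{1/s})$, and obtained analogous results for two shifts and for two dilations. One consequence is the theorem of Adamczewski and Bell \cite{AB} that a power series satisfying a $p$- and a $q$-Mahler equation is rational. Later work has gone in several directions.
\begin{itemize}
\item De Shalit and Guti\'errez \cite{dSG} removed the restriction on the moduli of the two dilations and extended that case to all characteristics. They treat Mahler systems over $\CC$, in one variable.
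\item De Shalit \cite{dS1} classified consistent pairs for $z\mapsto pz$, $z\mapsto qz$ with elliptic coefficients when $p$ and $q$ are \emph{coprime}, and asked whether multiplicative independence is enough. Coprimality is still needed in \cite{dS2}.
\item Algebraic independence of solutions was deduced from the reduction theorem in \cite{ADHW}. Mahler series in several variables with algebraic coefficients, and their values, are studied in \cite{AF,Br}. For a related Cobham theorem in number fields see \cite{CS}.
\end{itemize}

The proofs of the reduction theorem for (\ref{one}) in \cite{SS,dSG} use analytic continuation in one complex variable. We give an algebraic proof that works in every characteristic and for commuting monomial maps in any number of variables. It leads to a necessary and sufficient condition on these maps (Theorem~\ref{thmM}), apart from one family of cases, in dimension six and higher, where sufficiency remains open. We also treat abelian varieties (Theorem~\ref{thmA}), and so remove de Shalit's coprimality hypothesis.

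The first idea can be seen in (\ref{one}) with $p=2$, $q=3$. Let $Y$ be a fundamental matrix and $\zeta$ a root of unity of order $2^a$. Since $Y(x^{2^a})$ is unchanged by $x\mapsto\zeta x$, the first equation shows that $Y(\zeta x)=P_\zeta(x)Y(x)$ with $P_\zeta$ rational, a priori of degree about $2^a$. The second equation gives
\[
P_{\zeta^3}(x^3)=B_2(\zeta x)P_\zeta(x)B_2(x)^{-1},
\]
so $3\deg P_{\zeta^3}\le\deg P_\zeta+c$. Cubing permutes the roots of unity of order $2^a$, hence the degrees of all the $P_\zeta$ are bounded. The system is thus invariant, with bounded degrees, under a Zariski dense group of translations. This allows us to remove its singularities. For non-scalar monomial maps we remove them instead by means of the edges of Newton polytopes. We then make the system constant by decomposing it along a prime dividing an eigenvalue or, when the eigenvalues are units, by showing that a formal solution has a long gap.

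Several ingredients come from earlier work. Passing from $p,q$ to products of their powers adapted to a prime is a device of \cite{AB}. Attaching a vector bundle to a consistent pair is the approach of \cite{dS1}. The invariant lattice in Proposition~\ref{torsion} is found by the argument of Bergman--Lenstra and Wagner \cite{BL,Wa}. Lemma~\ref{local} adapts the local theory of \cite{Ro,SS}. Nearly equal powers of the two bases are the main tool in Krebs's proof of Cobham's theorem \cite{Kr}. Finally, our condition on $S,T$, the use of elements that act isometrically in one direction, and the use of the fact that $\ZZ^2$ has one end are familiar from cocycle rigidity in dynamics \cite{KS,Sc}.

Section~\ref{secM} deals with Mahler systems and Section~\ref{secA} with abelian varieties. Throughout, $C$ is an algebraically closed field of arbitrary characteristic.

\section{Reduction of Mahler systems in several variables}\label{secM}

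Let $S,T$ be commuting nonsingular $d\times d$ integer matrices. Let $K=C(\{x_i^{1/s}\})$ be the fraction field of the algebra spanned by the monomials $x^\lambda$, $\lambda\in\QQ^d$. Define automorphisms of $K$ by $\sigma_1(x^\lambda)=x^{S\lambda}$ and $\sigma_2(x^\lambda)=x^{T\lambda}$. A system
\begin{equation}\label{sys}
\sigma_j(Y)=B_jY,\qquad B_j\in\GL_n(K),\quad j=1,2,
\end{equation}
is \emph{consistent} if $\sigma_1(B_2)B_1=\sigma_2(B_1)B_2$. It is \emph{equivalent} over $K$ to the systems with matrices $\sigma_j(G)B_jG^{-1}$, $G\in\GL_n(K)$.

A \emph{joint eigenvalue} of $S,T$ is the pair $(\alpha,\beta)$ of eigenvalues on a common eigenvector. The relevant independence condition is
\begin{equation}\label{ind}
\det(S^aT^b-I)\neq0\quad\mbox{for all }(a,b)\in\ZZ^2\setminus\{(0,0)\}.
\end{equation}
It says that $\alpha$ and $\beta$ are multiplicatively independent for every joint eigenvalue. We call $(\alpha,\beta)$ \emph{exceptional} if $\alpha,\beta$ are multiplicatively independent units and $\QQ(\alpha,\beta)$ has no real embedding.

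\begin{theorem}\label{thmM}
{\rm(a)} If (\ref{ind}) holds and no joint eigenvalue is exceptional, then every consistent system (\ref{sys}) is equivalent over $K$ to a system with commuting matrices $\tilde B_1,\tilde B_2\in\GL_n(C)$. This pair is unique up to conjugation.

{\rm(b)} If (\ref{ind}) fails, then some consistent system with $n\le2$ is not equivalent to a constant one.
\end{theorem}

\noindent{\bf Remarks.} 1. For $d=1$ and $C$ of characteristic zero, (a) is case 2M of \cite[Theorem 13]{SS}.

2. By Dirichlet's unit theorem, an exceptional pair generates a field of degree at least $6$. Condition (\ref{ind}) is therefore necessary and sufficient if $d\le5$. The same is true for every $d$ if $S$ and $T$ have real eigenvalues, or if all eigenvalues of $S$ have modulus greater than $1$.

3. We expect (a) to hold in the presence of exceptional pairs too, but we have not been able to prove this.
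\medskip

We first draw a consequence for power series.

\begin{cor}\label{series}
Let $k$ be any field. For $i=1,\dots,d$, let $p_i,q_i\ge2$ be multiplicatively independent integers. Suppose that $f\in k[[x_1,\dots,x_d]]$ satisfies two nontrivial linear difference equations with polynomial coefficients, one for $\sigma_1:x_i\mapsto x_i^{p_i}$ and one for $\sigma_2:x_i\mapsto x_i^{q_i}$. Then $f$ is rational.
\end{cor}

\noindent{\bf Remark.} For $d=1$ in characteristic zero this is the theorem of \cite{AB}. For algebraic coefficients and $d>1$, closely related independence results are in \cite{AF,Br}. We know of no earlier proof in positive characteristic, even for $d=1$.

\begin{proof}
Rationality is insensitive to extension of scalars, so let $k=C$. The $\sigma_j$ are automorphisms of the field $\Omega=\bigcup_s{\rm Frac}\,C[[x_1^{1/s},\dots,x_d^{1/s}]]$. The elements $\sigma_1^a\sigma_2^bf$, $a,b\in\ZZ$, span a finite dimensional $K$-space, and a basis of this space solves a consistent system. By Theorem~\ref{thmM}, some basis spans a $\sigma_1$-stable $C$-space $U$.

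The lexicographic valuation $\Omega^*\to\QQ^d$ takes finitely many values on $U+C$. These values are permuted by $S={\rm diag}(p_i)$, so the only value is $0$. As the residue field is $C$, we get $U\subset C$ and $f\in K$. Write $f=P/Q$ with $Q\in C[x]$ and $P\in C[x^{1/s}]$. Then $P=Qf$ has integer exponents.
\end{proof}

We now turn to the proof of Theorem~\ref{thmM}. Consistency says that the operators $\Phi_j=B_j^{-1}\sigma_j$ on $M=K^n$ commute. They define a semilinear action $\Phi_\gamma=G_\gamma\sigma_\gamma$ of $\Gamma=\ZZ^2$, with $G_\gamma\in\GL_n(K)$, and we call $M$ a \emph{$\Gamma$-module}. For a $\Gamma$-stable subfield $E$, an \emph{$E$-form} of $M$ is a $\Gamma$-stable $E$-subspace $U$ with $M=K\otimes_EU$. The system is equivalent to a constant one exactly when $M$ has a $C$-form.

We need some notation for the group algebra $R=E[W]$ of a finite dimensional $\QQ$-space $W$ over a field $E\supset C$. Its elements will be called polynomials. For a lattice $\Lambda\subset W$, let $R_\Lambda=E[\Lambda]$ and let $K_\Lambda$ be its fraction field. Coprime elements of $R_\Lambda$ stay coprime when $\Lambda$ is enlarged, so least common denominators in $R$ make sense. We have ${\rm Frac}\,R=\bigoplus_{\mu\in W/\Lambda}x^\mu K_\Lambda$. If $X$ is a union of cosets of $\Lambda$, we write $\pr_X$ for the projection onto the corresponding summands, and we apply it to vectors entry by entry.

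Fix a Euclidean norm on $W\otimes\RR$. For a line $\delta\subset W$ and $0\ne f\in R$, let $\len_\delta f$ be the largest length of an edge parallel to $\delta$ of the Newton polytope of $f$, or $0$ if there is no such edge. Newton polytopes add under multiplication, and so do their faces cut out by a generic linear form vanishing on $\delta$. Hence
\begin{equation}\label{len}
\len_\delta f\le\len_\delta(fg)\le\len_\delta f+\len_\delta g,\qquad\len_\delta(f^j)=j\len_\delta f.
\end{equation}

Part (a) will follow from a relative statement.

\begin{prop}\label{rel}
Let $\alpha,\beta$ be multiplicatively independent integers of a number field $F$, positive in every real embedding, with $F=\QQ(\alpha^j,\beta^j)$ for all $j\ge1$. Let $\Gamma=\alpha^\ZZ\beta^\ZZ$ act on $R=E[F]$ by $C$-algebra automorphisms $\sigma_\gamma$ such that $\sigma_\gamma(E)=E$ and $\sigma_\gamma(x^\lambda)\in E^*x^{\gamma\lambda}$. Assume that $\alpha,\beta$ are not both units, or that $F$ has a real embedding. Then every $\Gamma$-module over $K={\rm Frac}\,R$ has an $E$-form.
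\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmM}{\rm(a)}]
Choose $e'$ so that, for each joint eigenvalue, the field $\QQ(\alpha^{e'j},\beta^{e'j})$ does not depend on $j\ge1$. Put $e=2e'$ and $\Gamma'=e\Gamma$. Let $0=V_0\subset\dots\subset V_r=\QQ^d$ be a composition series for $\QQ[S^e,T^e]$, and let $K_i={\rm Frac}\,C[V_i]$. Each quotient $V_i/V_{i-1}$ is a line over a field $F=\QQ(\alpha^e,\beta^e)$. A $\QQ$-linear section identifies $K_i$ with ${\rm Frac}\,K_{i-1}[F]$, and Proposition~\ref{rel} applies with $E=K_{i-1}$. Descending from $i=r$ to $i=1$, we obtain a $C$-form $U$ of $M$ for the group $\Gamma'$.

Next, any finite dimensional $\Gamma'$-stable $C$-subspace $V$ of $K$ lies in $C$. Indeed, $\sigma_1^e$ multiplies the least common denominator of $V$ by a monomial. So $S^e$ permutes the differences of the vertices of its Newton polytope. By (\ref{ind}), $S^e$ has no nonzero periodic vector. Hence the denominator is a monomial. The finitely many exponents occurring in $V$ are then permuted by $S^e$, so they vanish.

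Taking coordinates in a basis of $U$, we see that every finite dimensional $\Gamma'$-stable $C$-subspace of $M$ lies in $U$. In particular $\Phi_\gamma U=U$ for all $\gamma\in\Gamma$, and $U$ is the only $C$-form.
\end{proof}

Proposition~\ref{rel} is proved in Sections~\ref{secT}--\ref{secR}, and part (b) in Section~\ref{secN}.

\subsection{Translations by torsion points}\label{secT}

This step handles the singularities when $F=\QQ$. We state it so that it also applies in Section~\ref{secA}. Let $p,q\ge2$ be multiplicatively independent integers, and let $X$ be one of the following, with function field $L$.
\begin{itemize}
\item The multiplicative group over $E$. Here $\sigma_1,\sigma_2$ are commuting endomorphisms of $L=E(x)$ that induce $C$-automorphisms of $E$, with $\sigma_1(x)\in E^*x^p$ and $\sigma_2(x)\in E^*x^q$. We put $\kappa=1$.
\item An abelian variety over $C$, with $\sigma_1=[p]^*$ and $\sigma_2=[q]^*$. We put $\kappa=2$.
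\end{itemize}
We write the group law additively. The translations $t_u$, $u\in X(C)$, act on $L$ and satisfy $t_u\sigma_1=\sigma_1t_{pu}$ and $t_u\sigma_2=\sigma_2t_{qu}$.

\begin{prop}\label{torsion}
Given a consistent system over $L$, there is a vector bundle $\cE$ on $X$ with generic fibre $M=L^n$ such that $\Phi_1,\Phi_2$ induce isomorphisms $\sigma_j^*\cE\to\cE$. Moreover, $t_u^*\cE\simeq\cE$ for a Zariski dense set of $u\in X(C)$.
\end{prop}

\begin{proof}
The integer $pq$ has at least two prime factors. We may therefore choose a prime $\ell$ different from the characteristic that divides, say, $p$. Let $\Sigma_a\subset X(C)$ be the group of points killed by $\ell^a$. The union $\Sigma$ of these groups is Zariski dense.

\emph{Step 1: translation matrices of bounded degree.} Let $u\in\Sigma$ and $p^au=0$. The set $\Phi_1^aM$ is the $\sigma_1^a(L)$-span of a basis of $M$, and $t_u$ fixes $\sigma_1^a(L)$. So there is a unique $t_u$-semilinear map $\tau_u=P_ut_u$, $P_u\in\GL_n(L)$, that fixes $\Phi_1^aM$ pointwise. It does not depend on $a$, and $u\mapsto\tau_u$ is an action of $\Sigma$. We have
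\begin{equation}\label{comm}
\tau_u\Phi_1=\Phi_1\tau_{pu},\qquad\tau_u\Phi_2=\Phi_2\tau_{qu}.
\end{equation}
Indeed, the two sides have the same semilinearity, and they agree on $\Phi_1^aM$ because $\Phi_1$ and $\Phi_2$ map this set into itself. In matrices,
\begin{equation}\label{commat}
\sigma_1(P_{pu})=B_1P_ut_u(B_1)^{-1},\qquad\sigma_2(P_{qu})=B_2P_ut_u(B_2)^{-1}.
\end{equation}

Let $h(P)$ be the degree of the polar divisor of a matrix $P$, taken on ${\mathbb P}^1$ or with respect to a fixed polarization. Then $h$ is subadditive on products and invariant under translations. Also $h(\sigma_1P)=p^\kappa h(P)$ and $h(\sigma_2P)=q^\kappa h(P)$.

Put $r=p^{v_\ell(q)}$ and $s=q^{v_\ell(p)}$. These integers are distinct and have the same $\ell$-adic valuation $e$. Iterating (\ref{commat}) gives a constant $c$ with
\[
|r^\kappa h(P_{ru})-h(P_u)|\le c,\qquad|s^\kappa h(P_{su})-h(P_u)|\le c\qquad(u\in\Sigma).
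\]
Let $h_a$ be the maximum of $h(P_u)$ on $\Sigma_a$. Both $r$ and $s$ map $\Sigma_{a+e}$ onto $\Sigma_a$. So $r^\kappa h_a$ and $s^\kappa h_a$ both lie within $c$ of $h_{a+e}$, and $h_a\le2c/|r^\kappa-s^\kappa|$. As $P_u^{-1}=t_u(P_{-u})$, the inverses have bounded degree too.

\emph{Step 2: an invariant lattice.} By a lattice we mean a family $N=(N_Z)$, indexed by the prime divisors $Z$ of $X$, of $\cO_Z$-lattices in $M$, almost all equal to $\cO_Z^n$. Sums and intersections are taken componentwise. For $N\subset N'$ put
\[
[N':N]=\sum_Z\deg Z\cdot{\rm length}(N'_Z/N_Z).
\]
The group $\Sigma$ acts on lattices and preserves this index. Let $N^u$ be the image of the standard lattice under $\tau_u$. By Step 1 there is a $c'$ with $[N^u:N^u\cap N^{u'}]\le c'$ for all $u,u'$.

We follow \cite{BL,Wa}. For finite nonempty $I\subset\Sigma$ let $N^I=\bigcap_{u\in I}N^u$. The integer $m(I)=\max_{u\in\Sigma}[N^I+N^u:N^u]$ is at most $c'$ and does not increase with $I$. Consider only those $I$ for which it takes its least value $m$. Let $\Sigma(I)$ be the set of $u$ where the maximum is attained, and put
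\[
N(I)=\bigcap_{u\in\Sigma(I)}(N^I+N^u)\supset N^I.
\]
If $J\supset I$, then $\Sigma(J)\subset\Sigma(I)$, and $N^J+N^u=N^I+N^u$ for $u\in\Sigma(J)$. Therefore $N(I)\subset N(J)\subset N^I+N^u$ for such $u$, and $[N(J):N(I)]\le c'|I|$. After enlarging $I$ we may thus assume that $N(J)=N(I)$ for all $J\supset I$. Then for all $u\in\Sigma$,
\[
\tau_uN(I)=N(I+u)\subset N(I\cup(I+u))=N(I).
\]
Hence $N=N(I)$ is $\Sigma$-invariant.

\emph{Step 3.} Two invariant lattices differ on a finite $\Sigma$-stable set of divisors. Such a set is empty because $\Sigma$ is dense, so $N$ is unique. By (\ref{comm}), the lattice generated by $\Phi_jN$ is invariant, and so it equals $N$. Let $\cE$ be the reflexive sheaf defined by $N$. Since the maps inducing $\sigma_j$ are flat, we get $\sigma_j^*\cE\simeq\cE$, and also $t_u^*\cE\simeq\cE$ for $u\in\Sigma$. The locus where $\cE$ is not locally free is a proper closed $\Sigma$-stable set, hence empty.
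\end{proof}

\subsection{Removing the singularities}

From here through Section~\ref{secR} we use the notation of Proposition~\ref{rel}, and $M=K^n$ is a $\Gamma$-module.

\begin{lemma}\label{lattice}
After a change of basis, there are a fractional ideal $\Lambda$ of $F$, a nonzero $\Delta\in R$ and a $\Gamma$-stable $R$-module $N$ with $\Delta R^n\subset N\subset R^n$, such that $G_\alpha,G_\beta\in\GL_n(K_\Lambda)$ and $N$ is stable under $\pr_X$ for every union $X$ of cosets of $\Lambda$.
\end{lemma}

\begin{proof}
If $F=\QQ$, the module is defined over some $K_\Lambda$. Apply Proposition~\ref{torsion}. The bundle obtained is free over the principal ideal domain $R_\Lambda$, and we can take $N=R^n$.

Now let $F\ne\QQ$. The stabilizer in $\Gamma$ of any line $\delta\subset F$ is $\Gamma_0=\Gamma\cap\QQ$, which has rank at most one. Choose a basis $\gamma',\gamma''$ of $\Gamma$ with $\Gamma_0\subset\gamma'^{\,\ZZ}$. Let $D\in R$ be a common denominator of $G_{\gamma'}^{\pm1}$ and $G_{\gamma''}^{\pm1}$. By (\ref{len}),
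\[
R_\delta=\{f/g\mid f,g\in R,\ g\neq0,\ \len_\delta g=0\}
\]
is a ring. We have $\sigma_\gamma R_\delta=R_{\gamma\delta}$. Also $\bigcap_\delta R_\delta=R$, because a nonzero polynomial whose Newton polytope has no edge is a monomial.

Put $L_\gamma=\Phi_\gamma R^n$. Let $X_\delta$ be the set of $\gamma$ with $\len_\delta\sigma_\gamma(D)>0$. For $\gamma\notin X_\delta$, the element $\sigma_\gamma(D)$ is a unit of $R_\delta$, so
\begin{equation}\label{edge}
R_\delta L_{\gamma\gamma'}=R_\delta L_\gamma=R_\delta L_{\gamma\gamma''}.
\end{equation}
The quotient of two elements of $X_\delta$ maps an edge direction of $D$ to another one. It therefore lies in a finite union of cosets of $\Gamma_0$ that does not depend on $\delta$. Thus $X_\delta$ lies in a strip $\{\gamma'^i\gamma''^j\mid j_0\le j\le j_0+c\}$ with $c$ independent of $\delta$. By (\ref{edge}), $R_\delta L_\gamma$ has a constant value $N_\delta^+$ above the strip and a constant value $N_\delta^-$ below it.

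We claim that $N_\delta^+=N_\delta^-$. If $\Gamma_0$ is trivial, then $X_\delta$ is finite, and the two sides are joined by a path that avoids it. Otherwise take $r\in\Gamma_0$ with $r>1$. The operator $\Phi_r$ maps each of the free $R_\delta$-modules $N_\delta^\pm$ onto itself. If $G$ is a transition matrix between their bases, it follows that $\sigma_r(G)\in\GL_n(R_\delta)\,G\,\GL_n(R_\delta)$. Let $g$ be the least common denominator of $G$. Then $\sigma_r(g)$ divides $gg'$ for some $g'$ with $\len_\delta g'=0$. By (\ref{len}), $r\len_\delta g\le\len_\delta g$. So $\len_\delta g=0$ and $G$ has entries in $R_\delta$. The same holds for $G^{-1}$, which proves the claim.

Write $N_\delta$ for the common value and put $N=\bigcap_\delta N_\delta$. Since $\Phi_\gamma N_\delta=N_{\gamma\delta}$, the module $N$ is $\Gamma$-stable. Each $N_\delta$ equals $R_\delta L_{\gamma''^j}$ for some $0\le j\le c+1$. Hence there is a nonzero $\Delta_1\in R$ with $\Delta_1R^n\subset N\subset\Delta_1^{-1}R^n$.

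Choose $\Lambda$ so that $\Delta_1$, $G_\alpha$, $G_\beta$ and bases of these finitely many $L_{\gamma''^j}$ are defined over $K_\Lambda$. Every nonzero $g\in R$ divides an element of $R_\Lambda$ whose Newton polytope is a multiple of that of $g$, namely a power of the product of its conjugates over $K_\Lambda$. So $R_\delta$ is stable under the $\pr_X$, and so are $N_\delta$ and $N$. It remains to rescale the basis by $\Delta_1^{-1}$.
\end{proof}

We shall also need valuations on $M$ that transform exactly under $\Gamma$. Fix an embedding $F\subset\CC$. For $\theta\in\CC$ and $f\in R$, let $\val_\theta f$ be the minimum of $\re(\theta\lambda)$ over the exponents $\lambda$ of $f$. Extend this valuation to $K$, and to vectors and matrices by taking the minimum over the entries. Then $\val_\theta\sigma_\gamma f=\val_{\theta\gamma}f$.

\begin{lemma}\label{canon}
Suppose that $|\gamma_1|>1$ for some $\gamma_1\in\Gamma$, and let $Z_j=\sigma_{\gamma_1}^{-j}\Phi_{\gamma_1}^j\in\GL_n(K)$. Then $\nu_\theta(m)=\lim_j\val_\theta(Z_jm)$ exists. There is a constant $c$ such that, for all $m\ne0$, $j\ge0$ and $\gamma\in\Gamma$,
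\[
|\nu_\theta(m)-\val_\theta(Z_jm)|\le c\,|\theta|\,|\gamma_1|^{-j},\qquad\nu_\theta(\Phi_\gamma m)=\nu_{\theta\gamma}(m).
\]
\end{lemma}

\begin{proof}
For $G\in\GL_n(K)$ we have $\val_\theta\sigma_{\gamma_1}^{-j}(G^{\pm1})=O(|\theta||\gamma_1|^{-j})$. The two assertions now follow from the identities
\[
Z_{j+1}=\sigma_{\gamma_1}^{-j-1}(G_{\gamma_1})\,Z_j,\qquad Z_j\Phi_\gamma=\sigma_{\gamma_1}^{-j}(G_\gamma)\,\sigma_\gamma Z_j.\qedhere
\]
\end{proof}

In particular $|\nu_\theta-\val_\theta|\le c|\theta|$. The function $\nu_\theta$ is ultrametric, and $\nu_\theta(fm)=\val_\theta f+\nu_\theta(m)$. For fixed $m\neq0$ it is continuous and positively homogeneous in $\theta$.

\subsection{Proof of Proposition~\ref{rel}: the case of non-units}

Suppose that $\alpha,\beta$ are not both units. Let $v$ be the valuation at a prime dividing $\alpha\beta$, and $F_v$ the completion. An algebraic integer with a conjugate of modulus $1$ is a unit, so Lemma~\ref{canon} applies to every embedding of $F$. Let $N$ and $\Lambda$ be as in Lemma~\ref{lattice}.

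\emph{Step 1: projectors.} A \emph{ball of level $a$} is a coset $\fb$ of $\{y\in F_v\mid v(y)\ge a\}$. Choose $\gamma\in\Gamma$ with $v(\gamma\Lambda)\ge a$, and put
\begin{equation}\label{proj}
\pi_\fb=\Phi_\gamma\pr_{\gamma^{-1}\fb}\Phi_\gamma^{-1}=G_\gamma\pr_\fb G_\gamma^{-1}.
\end{equation}
Here $\fb$ stands for $\fb\cap F$ in the subscripts. The operator $\pr_{\gamma^{-1}\fb}$ is $K_\Lambda$-linear, so it commutes with $G_\alpha$ and $G_\beta$. Hence $\pi_\fb$ is unchanged when $\gamma$ is replaced by $\gamma\alpha$ or $\gamma\beta$, and it does not depend on $\gamma$.

The $\pi_\fb$ are $E$-linear and preserve $N$. Those of one level are orthogonal idempotents that decompose $M$ as a direct sum, and higher levels refine this decomposition. Moreover,
\begin{equation}\label{equiv}
x^\lambda\pi_\fb=\pi_{\fb+\lambda}x^\lambda,\qquad\Phi_\gamma\pi_\fb=\pi_{\gamma\fb}\Phi_\gamma\qquad(\lambda\in F,\ \gamma\in\Gamma).
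\end{equation}

\emph{Step 2: the projectors are uniformly bounded.} Fix an embedding $F\subset\CC$. Let
\[
\rho_a(\theta)=\sup\{\nu_\theta(m)-\nu_\theta(\pi_\fb m)\mid m\ne0,\ \fb\mbox{ of level }a\}.
\]
By (\ref{proj}), $0\le\rho_a(\theta)\le c_a|\theta|$ for some constant $c_a$. We claim that $\rho_a(\theta)$ is bounded on $|\theta|=1$, independently of $a$.

The element $\gamma_0=\alpha^{v(\beta)}\beta^{-v(\alpha)}$ is not a root of unity, and it permutes the balls of level $a$. By (\ref{equiv}) and Lemma~\ref{canon}, $\rho_a(\theta\gamma_0)=\rho_a(\theta)$. If $|\gamma_0|\ne1$, iteration gives $\rho_a=0$.

Suppose that $|\gamma_0|=1$. Then $\rho_a$ is lower semicontinuous and invariant under an irrational rotation. So it is constant on the unit circle, and we denote this constant by $\rho_a$ too.

For all but countably many $\theta$ on the circle, the form $\varphi_\theta(\lambda)=\re(\theta\lambda)$ is injective on $F$. Fix such a $\theta$. Let $H\supset K$ be the Hahn field of all sums $\sum f_\lambda x^\lambda$, $f_\lambda\in E$, whose support is well ordered by $\varphi_\theta$. Formula (\ref{proj}) extends the $\pi_\fb$ to $H^n$. The functions $\val_\theta(Z_j\,\cdot)$ extend to $H^n$, and they converge uniformly there to an extension of $\nu_\theta$.

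The field $H$ is spherically complete, so every norm on $H^n$ has an orthogonal basis \cite[Chapter 5]{vR}. That is, in additive notation, it has the form
\[
\nu(Qz)=\min_i(\val_\theta z_i+u_i)\qquad(z\in H^n)
\]
with $Q\in\GL_n(H)$ and $u_i\in\RR$. In the coordinates $z$, the projectors of level $a$ are $Q'\pr_\fb Q'^{-1}$, where $Q'=Q^{-1}G_\gamma$. They commute with the expansion of $z$ into monomials. So the supremum of $\nu(m)-\nu(\pi_\fb m)$ on $H^n$ can be computed on the vectors $m=x^\mu Qe_k$, where the $e_k$ are the unit vectors. Now
\[
x^{-\mu}Q'\pr_\fb(Q'^{-1}x^\mu e_k)=Q'\pr_{\fb-\mu}(Q'^{-1}e_k)
\]
has its exponents in a well ordered set independent of $\fb$ and $\mu$. The supremum is therefore attained, and it lies in $u_k-u_i+\varphi_\theta(F)$ for some $i,k$.

Apply this first to $\val_\theta(Z_j\,\cdot)$, with $Q=Z_j^{-1}\in\GL_n(K)$. It shows that for this norm the suprema on $K^n$ and on $H^n$ are equal. By uniform convergence the same holds for $\nu_\theta$. Applying it now to $\nu_\theta$, we find that all the numbers $\rho_a$ lie in at most $n^2$ cosets of $\varphi_\theta(F)$.

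Suppose that the $\rho_a$ took $n^2+1$ distinct values. For each of uncountably many $\theta$, two of these values would differ by $\re(\theta\lambda)$ with $\lambda\in F$. The same two values and the same $\lambda$ would then occur for infinitely many $\theta$. This is impossible, since $\re(\theta\lambda)$ takes a given nonzero value at most twice on the circle. The claim follows.

\emph{Step 3.} Let $m\in N$. The vectors $\pi_\fb m$ lie in $N\subset R^n$. By Step 2, their exponents are bounded in every embedding of $F$. They also lie in a fixed fractional ideal, because in (\ref{proj}) we may take $\gamma$ to be a power of $\alpha\beta$, and then $G_\gamma\in\GL_n(K_\Lambda)$. So the $\pi_\fb m$, for all $\fb$, span a finite dimensional $E$-space.

The nonzero $\pi_\fb m$ of one level are linearly independent. Their number is thus bounded, and constant from some level on. It follows that
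\[
N=\bigoplus_{y\in F_v}N_y,\qquad N_y=\{m\in N\mid\pi_\fb m=m\mbox{ for all }\fb\ni y\}.
\]
By (\ref{equiv}), $x^\lambda N_y=N_{y+\lambda}$ and $\Phi_\gamma N_y=N_{\gamma y}$. Hence $N$ is the direct sum of the modules $R\otimes_EN_y$, with $y$ running over representatives of $F_v/F$. At most $n$ of these are nonzero, and their classes are permuted by $\alpha$. For such a $y$ we get $(\alpha^j-1)y\in F$ for some $j\ge1$, so $y\in F$. Thus $N=R\otimes_EN_0$, and $N_0$ is an $E$-form of $M$.\hfill$\square$

\subsection{Proof of Proposition~\ref{rel}: the case of a real embedding}\label{secR}

Suppose that $F\subset\RR$. Then $\Gamma$ is a dense subgroup of $\RR_{>0}$. Fix $\gamma_1>1$ in $\Gamma$, and write $\val=\val_1$, $\nu=\nu_1$. The completion $\hat K$ of $K$ consists of the series $\sum f_\lambda x^\lambda$ with finitely many exponents below any given bound. The construction of $\nu$ in Lemma~\ref{canon} applies to any $\Gamma$-module over $\hat K$, and gives $\nu(\Phi_\gamma m)=\gamma\,\nu(m)$.

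\begin{lemma}\label{local}
Every $\Gamma$-module $\hat M$ over $\hat K$ has an $E$-form.
\end{lemma}

\begin{proof}
We use induction on the dimension $n\ge1$. Vectors whose $\nu$-values are distinct modulo $F$ are linearly independent. So the values of $\nu$ form finitely many cosets of $F$. These cosets are permuted by $\gamma_1$, so there is only one, $F$ itself. Thus $\bar U=\{\nu\ge0\}/\{\nu>0\}$ is a nonzero $E$-space on which $\Gamma$ acts. Lifts of $E$-independent elements of $\bar U$ are $\hat K$-independent, so $\dim\bar U\le n$.

Choose an $E$-linear section $s_0:\bar U\to\{\nu\ge0\}$, and put $s_j=\Phi_{\gamma_1}^js_0\Phi_{\gamma_1}^{-j}$. There is an $\varepsilon>0$ with $\nu\ge\varepsilon$ on the image of $s_1-s_0$. Then $\nu\ge\gamma_1^j\varepsilon$ on the image of $s_{j+1}-s_j$. So the $s_j$ converge to a section commuting with $\Phi_{\gamma_1}$. The same estimate shows that such a section is unique, so it commutes with all of $\Gamma$. Its image $U'$ is an $E$-form of a nonzero submodule.

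By induction, $\hat M/\hat KU'$ has an $E$-form $U''$. Let $s:U''\to\hat M$ be an $E$-linear lift. Then $c_\gamma=\Phi_\gamma s\Phi_\gamma^{-1}-s$ is a cocycle with values in $\hat K\otimes_E\Hom_E(U'',U')$. Split this space into the parts with negative, zero and positive exponents.

On the positive part, $\gamma_1-1$ is bijective. As $(\gamma_1-1)c_\gamma=(\gamma-1)c_{\gamma_1}$, that component of the cocycle is a coboundary. The negative part consists of finite sums, and $\Gamma$ acts freely on its exponents, so it is a free $C[\Gamma]$-module. Since $\alpha-1,\beta-1$ is a regular sequence in $C[\Gamma]$, the relation $(\alpha-1)c_\beta=(\beta-1)c_\alpha$ shows that this component is a coboundary too. After changing $s$ we have $c_\gamma\in\Hom_E(U'',U')$, and $U'\oplus s(U'')$ is an $E$-form.
\end{proof}

Take $N$ and $\Delta$ from Lemma~\ref{lattice}. By Lemma~\ref{local} there is $Y\in\GL_n(\hat K)$ with $\Phi_\gamma Y=YA_\gamma$, where $A_\gamma\in\GL_n(E)$. It remains to show that $Y$ is a polynomial matrix.

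Let the exponents of $\Delta$ lie in $[-c_0,c_0]$. Put $c_1=c_0+2c+1$, with $c$ from Lemma~\ref{canon}. That lemma, for $\theta=\pm1$, and the inclusions $\Delta R^n\subset N\subset R^n$ give the following.
\begin{itemize}
\item[$(*)$] Let $g$ be a polynomial matrix with exponents $\le b$, and $h$ a matrix over $\hat K$ with exponents $\ge b'$. For all $\gamma$ close enough to $1$, the matrix $\Phi_\gamma(\Delta g)$ is polynomial with exponents $\le b+c_1$, and $\Phi_\gamma(\Delta h)$ has exponents $\ge b'-c_1$.
\end{itemize}
Put $l=4c_1+1$, choose an integer $t>n^2(l+1)$, and let $b=t+c+1$.

\emph{Step 1: there is a nonzero $P\in R$, with exponents in $[0,t]$, such that $PY$ has no exponent in $[b,b+l]$.} The group generated by $1$ and the finitely many exponents $\le b+l$ of $Y$ has a basis $\eta_1=1/k,\eta_2,\dots,\eta_e$, with $k$ a positive integer. Let $J_0$ bound the coordinates of these exponents. Allow in $P$ all exponents $\sum a_i\eta_i\in[0,t]$ with $a_i\in\ZZ$ and $|a_i|\le J$ for $i\ge2$. There are at least $kt(2J+1)^{e-1}$ unknown coefficients. They are subject to at most $n^2k(l+1)(2J+2J_0+1)^{e-1}$ linear conditions over $E$. For large $J$ there is a nonzero solution.

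\emph{Step 2: $Y$ has a gap.} We have $\Phi_\gamma(\Delta PY)=\sigma_\gamma(\Delta P)YA_\gamma$. By $(*)$, for $\gamma$ close to $1$, the matrix $\sigma_\gamma(\Delta P)Y$ has no exponent in the open interval $I=\,]b+c_1,b+l-c_1[$.

Let $\lambda$ run over the exponents of $\Delta P$. We may assume that $|\gamma\lambda-\lambda|<1$ for all of them. Then only the finite set $X$ of exponents $\le b+l+c_0+1$ of $Y$ can contribute to $I$. For $\lambda\ne\lambda'$, the relation $\gamma(\lambda-\lambda')\in X-X$ holds for only finitely many $\gamma$. So we can choose $\gamma$ such that the sets $\gamma\lambda+X$ are pairwise disjoint.

No cancellation is then possible, and $Y$ has no exponent in $I-\gamma\lambda$. This interval has length $2c_1+1$, and its left endpoint $b_1$ is at least $b-t=c+1$.

\emph{Step 3.} Write $Y=g+h$, where $g$ has exponents $\le b_1$ and $h$ has exponents $\ge b_1+2c_1+1$. Then
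\[
\Phi_\gamma(\Delta g)-\sigma_\gamma(\Delta)gA_\gamma=\sigma_\gamma(\Delta)hA_\gamma-\Phi_\gamma(\Delta h).
\]
Take $\gamma\ne1$ close to $1$. By $(*)$, the left side has exponents $\le b_1+c_1$ and the right side has exponents $\ge b_1+c_1+1$. So both vanish, and $\Phi_\gamma h=hA_\gamma$. Let $\nu(h)$ be the minimum of $\nu$ over the columns of $h$. Then $\gamma\,\nu(h)=\nu(h)$, while $\nu(h)\ge\val h-c>0$. Hence $h=0$, and the columns of $Y=g$ span an $E$-form of $M$. This completes the proof of Proposition~\ref{rel}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thmM}(b)}\label{secN}

We return to $K={\rm Frac}\,C[\QQ^d]$. Let $W$ be a simple $\QQ[S,T]$-submodule of the nonzero kernel of some $S^aT^b-I$, $(a,b)\neq(0,0)$. Then $W=F\lambda$ for a number field $F$, and $\Gamma$ acts through a character $\chi:\Gamma\to F^*$ whose image has rank at most one.

Suppose first that $\chi(\Gamma)$ is finite, of order $e$. The polynomial $f=1+\sum_{\mu\in\chi(\Gamma)\lambda}x^\mu$ is invariant, so the scalar system $B_1=f$, $B_2=1$ is consistent. If it were equivalent to a constant one, we would have $f\in C^*\sigma_1(g)/g$ for some quotient of polynomials $g=g_1/g_2$. Then $f^{ej}$ would divide $\sigma_1^{ej}(g_1)\,g_2$ for all $j\ge1$. Let $\delta\subset W$ be an edge direction of $f$. It is fixed pointwise by $S^e$, so (\ref{len}) gives $ej\len_\delta f\le\len_\delta g_1+\len_\delta g_2$ for all $j$. This is absurd.

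Now suppose that $\chi(\Gamma)$ has rank one. Choose $\gamma\in\Gamma$ and a finite group $\Theta$ with $\chi(\Gamma)=\Theta\times\chi(\gamma)^\ZZ$. Choose also an absolute value on $F$ with $|\chi(\gamma)|>1$. Let $X=\{\zeta\chi(\gamma)^i\lambda\mid\zeta\in\Theta,\ i\ge0\}$, and consider the formal sum $h=\sum_{\mu\in X}x^\mu$. For every $\gamma'\in\Gamma$, the difference $c_{\gamma'}=\sigma_{\gamma'}h-h$ is a polynomial. These polynomials form a cocycle, so the matrices $\left(\begin{smallmatrix}1&c_{\gamma'}\\0&1\end{smallmatrix}\right)$ define a consistent system.

If this system were equivalent to a constant one, the matrix for $\gamma^j$ would be $\sigma_\gamma^j(G)A^jG^{-1}$ with $A$ constant. There would then be nonzero polynomials $Q_j$ such that both $Q_j$ and $Q_jc_{\gamma^j}$ have a bounded number of terms.

However, $c_{\gamma^j}$ has at least $j$ terms, all with exponents in $X$. For distinct elements $\mu,\mu'$ of $X$, with indices $i,i'$, the absolute value of $(\mu-\mu')/\lambda$ is within a constant factor of $|\chi(\gamma)|^{\max(i,i')}$. So any nonzero vector is a difference of two elements of $X$ in a bounded number of ways. Fix an exponent $\mu_0$ of $Q_j$. Only boundedly many of the terms $x^{\mu_0+\mu}$ of $Q_jc_{\gamma^j}$ can cancel, and we have a contradiction for large $j$.\hfill$\square$

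\section{Reduction of systems on abelian varieties}\label{secA}

Let $A$ be an abelian variety over $C$, and let $p,q\ge2$ be multiplicatively independent integers. Now let $K$ be the direct limit of copies of $C(A)$ under the maps $[s]^*$, $s\ge1$. Then $\sigma_1=[p]^*$ and $\sigma_2=[q]^*$ are automorphisms of $K$.

In characteristic zero, consistent systems need not become constant over $K$; see \cite{dS1}. In that case we let $\pi:A^\natural\to A$ be the universal vector extension, and $K^\natural\supset K$ the corresponding limit of copies of $C(A^\natural)$.

\begin{theorem}\label{thmA}
Consider a consistent system (\ref{sys}) over $K$. In positive characteristic it is equivalent over $K$ to a constant system. In characteristic zero it is equivalent over $K^\natural$ to a constant system, and over $K$ to a triangular system with constant diagonal entries.
\end{theorem}

As before, we give an application first. Let $\Lambda\subset\CC$ be a period lattice, and let $\zeta(z;\Lambda)$ be its Weierstrass zeta function.

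\begin{cor}\label{ell}
Let $Y(pz)=B_1(z)Y(z)$, $Y(qz)=B_2(z)Y(z)$ be a consistent system with $\Lambda$-elliptic coefficients. There are an integer $s\ge1$, an invertible matrix $G$ of $s\Lambda$-elliptic functions and a constant nilpotent matrix $N$ such that the substitution
\[
Y=G(z)\exp\bigl(\zeta(z;s\Lambda)N\bigr)Z
\]
makes both equations constant.

If $f\in\CC((z))$ satisfies a linear $p$-difference equation and a linear $q$-difference equation with $\Lambda$-elliptic coefficients, then for some $s$ it is a polynomial in $z$, $z^{-1}$ and $\zeta(z;s\Lambda)$ with $s\Lambda$-elliptic coefficients.
\end{cor}

\noindent{\bf Remark.} For coprime $p,q$ these statements are, up to normalization, the main results of \cite{dS1}. The triangular form in Theorem~\ref{thmA} shows in addition that simple modules have rank one, which is the question in \cite[Problem 36]{dS1}.

\begin{proof}
For $A=\CC/s\Lambda$, the function field of $A^\natural$ is the field generated by $\wp,\wp',\zeta$. The map $[p]^*$ is $z\mapsto pz$, and the kernel ${\mathbb G}_a$ of $\pi$ acts by $\zeta\mapsto\zeta+w$. In the proof of Theorem~\ref{thmA} below, the gauge matrix $\tilde G$ is a basis of the global sections of a bundle pulled back from $A$. The group ${\mathbb G}_a$ acts algebraically on this space, say by $\exp(wN)$ with $N$ nilpotent. So $G=\tilde G\exp(-\zeta N)$ is ${\mathbb G}_a$-invariant, that is, elliptic.

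For the second statement, a basis $Y$ of the $K$-span of the $f(p^aq^bz)$ solves a consistent system. The transformed vector $Z\in\CC((z))^n$ satisfies $Z(pz)=\tilde B_1Z(z)$ with $\tilde B_1$ constant. Its coefficient of $z^k$ vanishes unless $p^k$ is an eigenvalue of $\tilde B_1$. So $Z$ is a Laurent polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

A vector bundle is \emph{unipotent} if it is an iterated extension of trivial line bundles. We use two known results.
\begin{itemize}
\item If $t_u^*\cE\simeq\cE$ for all $u\in A(C)$, then $\cE\simeq\bigoplus_i\cP_i\otimes\cU_i$, with $\cP_i\in{\rm Pic}^0(A)$ and $\cU_i$ unipotent \cite[Theorem 4.17]{Mu}.
\item In characteristic zero, $H^0(A^\natural,\cO)=C$ and $H^1(A^\natural,\cO)=0$; see \cite{Co} or \cite[Th\'eor\`eme 2.4.1]{La}.
\end{itemize}

We may assume that the system is defined over $C(A)$. Let $\cE$ be the bundle given by Proposition~\ref{torsion}. The set of $u$ with $t_u^*\cE\simeq\cE$ is a constructible subgroup, hence closed. It is dense, so it is all of $A(C)$. Thus $\cE\simeq\bigoplus\cP_i\otimes\cU_i$.

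The set of the $\cP_i$ is determined by $\cE$, and $[p]^*\cP_i=\cP_i^{\otimes p}$. Since $[p]^*\cE\simeq\cE$, this set is permuted by the $p$-th power map, and the $\cP_i$ have finite order. Pulling back by a suitable $[s]$, which only moves us up the tower defining $K$, we may assume that $\cE$ is unipotent.

In characteristic $\ell>0$, the map $[\ell]^*$ acts on $H^1(A,\cO)$ as multiplication by $\ell$, that is, as zero. By induction on the rank, a further pullback makes $\cE$ trivial. Then $H^0(A,\cE)$ is stable under $\Phi_1$ and $\Phi_2$, and it is a $C$-form.

In characteristic zero, $\pi^*\cE$ is trivial because $H^1(A^\natural,\cO)=0$. As $H^0(A^\natural,\cO)=C$, its global sections form a $C$-form of the system over $C(A^\natural)$. Finally, $H^0(A,\cE)$ is nonzero, finite dimensional and stable under the commuting operators $\Phi_1,\Phi_2$. A common eigenvector spans a constant submodule of rank one over $K$. Applying the same argument to the quotient gives the triangular form.\hfill$\square$

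\end{document}
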